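\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Vol}{\operatorname{Vol}}

\title{Counting the Bifurcations That Separate Phase Portraits\\ of Two-Dimensional Dynamical Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many codimension 1 bifurcations are needed to turn one structurally stable planar phase portrait into another. Roulet and Mindlin argued that portraits with the same diagram differ only by heteroclinic bifurcations. We prove that $O(N)$ of these suffice for portraits with $N$ limit sets, and we find the worst case for every diagram up to an absolute constant factor. When $n$ sinks are tracked in phase space, the least number of bifurcations of all types is, up to explicit constants, a distance in the pants graph of the punctured disk. This holds however many other limit sets are created on the way. For closed sequences in which the sinks trace a pseudo-Anosov braid, the least number is comparable to the hyperbolic volume of the braid. For heteroclinic bifurcations alone we obtain the sharp constant in the volume bound.
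\end{abstract}

\section{Introduction}

When a nonlinear system behaves differently at two values of its parameters, we explain the change by a sequence of bifurcations. Many sequences are usually possible, and short ones are preferred. For planar systems, Roulet and Mindlin [2017] turned this practice into a calculus. They assigned to each structurally stable portrait a diagram that lists its limit sets and their nesting. Their central claim is that two portraits have the same diagram exactly when they differ by topological equivalence and heteroclinic bifurcations. They then ranked scenarios by the number of changes of diagram. This count leaves out the heteroclinic bifurcations, and it ignores the motion of the attractors in phase space. How many bifurcations does it take to go from one portrait to another once these are included?

It is known that finitely many suffice [Newhouse \& Peixoto, 1976]. For flows without cycles, the qualitative claim about diagrams goes back to Matveev's theorem on the connectedness of spaces of Morse functions (see [Kudryavtseva, 1999]). The bifurcations of gradient-like flows have been catalogued for small numbers of equilibria [Rand et al., 2021; Bilun et al., 2023]. We know of no earlier result that gives the order of the least number of bifurcations for general portraits.

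Here we answer the question up to constant factors, in two settings. The first is that of Roulet and Mindlin. Theorem~\ref{th:diagram} proves their claim and determines, for every diagram, the order of the number of heteroclinic bifurcations required. In the second setting we also keep track of the positions of $n$ sinks, as an experiment would. Theorem~\ref{th:pants} identifies the least number of bifurcations of all types with a distance between systems of curves around the sinks. Theorems~\ref{th:volume} and~\ref{th:sharp} relate it to the hyperbolic volume of the braid that the sinks trace.

Several of our tools come from other fields. Linear bounds are known for flips of uncolored quadrangulations [Nakamoto \& Suzuki, 2010; Caraceni \& Stauffer, 2020]. Sleator et al.\ [1988, 1992] introduced the use of volume, sorting and encoding to estimate flip distances. Hatcher and Thurston [1980] read systems of curves from Morse functions, and Brock [2003a, 2003b] and Agol [2003] related such systems to volume. Volume is also known to bound the number of broken gradient trajectories [Alpert, 2016] and of doubly singular fibers of stable maps [Costantino \& Thurston, 2008; Gromov, 2009]. Those fibers are not bifurcations of a flow, and a single bifurcation may require as many of them as there are saddles. Our lower bound removes this dependence on the number of saddles, and it allows cycles.

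Section~\ref{sec:maps} describes portraits by planar maps and bifurcations by moves on them. Section~\ref{sec:same} treats portraits with the same diagram, and Section~\ref{sec:tracked} treats portraits with tracked sinks. Examples follow in Section~\ref{sec:examples} and conclusions in Section~\ref{sec:conclusions}. Two auxiliary estimates are proved in the appendices.

\section{Map Representation of Phase Portraits}\label{sec:maps}

We consider smooth vector fields on a disk that point inward along its boundary. The outward case follows by time reversal. We collapse the boundary to a source $\infty$, so that phase space becomes a sphere. A field is structurally stable when its limit sets are finitely many hyperbolic equilibria and cycles, and it has no saddle connection. Its \emph{portrait} is its class under orientation-preserving topological equivalences that fix $\infty$. Nodes include foci, and are called sinks or sources according to their stability. Our diagrams record the sense of rotation of each cycle, an option mentioned by Roulet and Mindlin.

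\subsection{Construction of the Maps}\label{ssec:maps}

The cycles cut the sphere into \emph{regions}. The \emph{ends} of a region are its nodes and its boundary cycles. If we shrink each boundary cycle to a node, the region becomes a sphere carrying a flow without cycles. The unstable manifolds of its $m$ saddles are the edges of a connected graph on this sphere, which we call the \emph{map} of the region. The vertices are the attracting ends, and each face contains exactly one repelling end. By Euler's formula there are $m+2$ ends.

The diagram of a portrait is the tree formed by the regions and their ends, together with the type of each end. The saddle symbols of Roulet and Mindlin are the regions with $m\ge1$. What the diagram discards is the maps.

We use the classical classification of these flows [Andronov et al., 1973; Peixoto, 1973; Oshemkov \& Sharko, 1998] in the following form. Every choice of cycles and maps is realized by a structurally stable field. Suppose that an orientation-preserving homeomorphism matches the nodes and cycles of two fields, with their stabilities and senses, and matches their maps up to isotopy. Then it is isotopic, relative to the nodes, to a topological equivalence.

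The way in which edges wind around a cycle plays no role here, because a Dehn twist along a cycle is a self-equivalence of the flow. To realize the twist, advance each point on one side of the cycle along its own orbit, by an amount that grows from zero to one full turn as the cycle is approached.

\subsection{Bifurcations as Moves on the Maps}\label{ssec:moves}

A smooth one-parameter family is \emph{simple} if it is structurally stable except at finitely many parameter values, each showing exactly one generically unfolded degeneracy of codimension 1 [Sotomayor, 1974]. The degeneracies are a saddle-node (on an invariant circle or not), a Hopf point, a semistable cycle, a homoclinic loop and a heteroclinic connection. In particular, no further connection between separatrices is present at such a value.

Two portraits are \emph{adjacent} if a simple family with one bifurcation joins them. A \emph{sequence of bifurcations} is a path of adjacent portraits. Every simple family gives such a sequence, so our lower bounds apply to all simple families.

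Suppose that two distinct edges $e$ and $f$ are consecutive around a vertex. A \emph{slide} moves that tip of $e$ along the adjacent side of $f$, to the other tip of $f$. Our upper bounds use only the following standard moves and their inverses (compare [Newhouse \& Peixoto, 1976]).

\begin{lemma}\label{lem:moves}
\begin{enumerate}
\item[(a)] A heteroclinic bifurcation acts as a slide in one region, and every slide is realized by one such bifurcation.
\item[(b)] An edge incident to a sink can be collapsed with that sink in one bifurcation. If the edge is not a loop, it is contracted. If it is a loop, it becomes a stable cycle of either sense.
\item[(c)] An edge bordering the face of a source other than $\infty$ can be collapsed with that source in one bifurcation. If the edge separates two different faces, it is deleted. Otherwise the stable manifold of its saddle becomes an unstable cycle of either sense.
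\end{enumerate}
\end{lemma}

\begin{proof}
The corner between $e$ and $f$ contains a band of orbits that run from a repelling end to an attracting one. A transversal segment crosses this band from an unstable separatrix of $e$ to a stable separatrix of $f$, and meets no other separatrix. A shear along the segment carries the first separatrix across the second, producing exactly one connection. Afterwards the separatrix of $e$ follows $f$ to its other tip. Conversely, just before any connection from $e$ to $f$ forms, the two separatrices bound such a band. This proves (a).

For (b), choose a representative equal to $\dot x=x(x+1)$, $\dot y=-y$ on a box around the separatrix that joins the saddle to the sink. Take the box so thin that its exit side lies in the basin of the other tip of the edge. Deform $\dot x$ inside the box so that the sink moves to the origin, merges with the saddle and disappears. Keep the line $x=0$ invariant until the collision. The stable manifold of the saddle then does not move, so no connection occurs. If the edge is a loop, the collision takes place on an invariant circle and creates a stable cycle. Its sense depends on which of the two separatrices was used. Part (c) is the time reverse of (b).
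\end{proof}

A symmetric description of slides will be useful. If $m\ge1$, choose one orbit in each corner of the map. These $2m$ orbits cut the region into $m$ quadrilaterals, one around each saddle, whose vertices are alternately attracting and repelling ends. A slide erases a side shared by two distinct quadrilaterals, and draws one of the other two long diagonals of the resulting hexagon. In particular, time reversal takes slides to slides.

\section{Portraits with the Same Diagram}\label{sec:same}

Fix a diagram $D$ with $N$ limit sets. Each region $R$ has one outer end, on the side of $\infty$, and $m_R+1$ inner ends. We color each inner end by the subdiagram that it bounds, the end itself included, and we give the outer end a color of its own. If the inner colors occur with multiplicities $k_1,k_2,\dots$, we set
\[
\mu_R=\frac{(m_R+1)!}{k_1!\,k_2!\cdots}.
\]
We call $R$ \emph{rigid} if only one colored map has these ends, up to orientation-preserving homeomorphism. The size of the diagram that matters for us is
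\[
E(D)=\sum_{R\text{ not rigid}}\bigl(m_R+\log_2\mu_R\bigr).
\]

Let $\delta_R$ be the largest number of slides needed to join two colored maps of $R$. In Appendix~\ref{app:sort} we show that there is an absolute constant $C_0$ such that
\begin{equation}\label{eq:region}
\frac{m_R+\log_2\mu_R}{C_0}\le\delta_R\le C_0\,(m_R+\log_2\mu_R)
\qquad\text{if $R$ is not rigid.}
\end{equation}
Let $h(D)$ be the largest number of heteroclinic bifurcations needed to join two portraits with diagram $D$. Say that two regions have the same type if their outer ends bound the same subdiagram.

To bound $h(D)$ from above, choose a standard colored map for each type. By Lemma~\ref{lem:moves}(a), any portrait can be given standard maps in all its regions with at most $\sum_R\delta_R$ bifurcations. Two portraits with only standard maps are equivalent, by induction from the innermost regions outward. Hence $h(D)\le2\sum_R\delta_R$.

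To bound it from below, choose for each type two colored maps at distance $\delta_R$. Form one portrait using the first map in every region, and another using the second. Along a sequence of heteroclinic bifurcations each region keeps its type, and each step changes only one region. Hence $h(D)\ge\sum_R\delta_R$.

Finally, view $D$ as a rooted tree with one branch for each node or cycle. It has at most $N$ branches, each of one of six kinds: two for nodes and four for cycles. Ordering the inner ends of every region in all possible ways produces $\prod_R\mu_R$ distinct labeled plane trees. There are at most $4^N6^N$ of these. Since $\sum_Rm_R\le N$, we get $E(D)\le(1+\log_224)N\le6N$. We have thus proved the following.

\begin{theorem}\label{th:diagram}
Any two portraits with the same diagram $D$ are joined by heteroclinic bifurcations. There is an absolute constant $C$ such that, for every $D$ with $N$ limit sets,
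\[
E(D)/C\le h(D)\le C\,E(D)\le 6CN .
\]
\end{theorem}

\section{Portraits with Tracked Sinks}\label{sec:tracked}

Topological equivalence may move the attractors around each other at no cost. We now forbid this. Fix $n\ge3$ \emph{marked} points in the disk, and consider fields that have sinks at these points, along with any other limit sets. Two such fields have the same \emph{marked portrait} if they are related by a topological equivalence that is isotopic to the identity relative to the marked points.

We write $b(X,Y)$ for the least length of a sequence of bifurcations, of any types, that joins the marked portraits $X$ and $Y$ while the marked sinks persist. A family in which $n$ sinks move without bifurcating is brought to this form by a parameter-dependent change of coordinates.

We regard the marked points and $\infty$ as $n+1$ punctures. A simple closed curve is \emph{essential} if it has at least two punctures on each side. A \emph{pants decomposition} is a maximal set of disjoint, non-isotopic essential curves, taken up to isotopy. It has $n-2$ curves and cuts the punctured sphere into $n-1$ pairs of pants, that is, spheres with three holes or punctures. An \emph{elementary move} replaces one curve by another that meets it in two points and misses the rest. These moves are the edges of the \emph{pants graph}, which is connected [Hatcher et al., 2000]. We denote its distance by $d$.

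\subsection{Obtaining a Pants Decomposition from the Portrait}

A \emph{trapping region} is a compact subsurface that the flow enters transversally along its whole boundary. Let $S$ be a set of saddles of a structurally stable field $X$. There is a trapping region $U(S)$ whose maximal invariant set consists of all the attractors and the unstable manifolds of the saddles in $S$. It is unique up to isotopy along the flow.

Now choose an order $o$ of the saddles, and let $S_j$ consist of the first $j$ of them. The boundaries of the nested regions $U(S_0)\subset U(S_1)\subset\cdots$ are closed transversals. By the Poincar\'e--Hopf theorem, they cut the sphere into disks with one node, annuli, and pairs of pants with one saddle. Their essential isotopy classes therefore form a pants decomposition $P(X,o)$. It depends only on the marked portrait and the order.

The next estimate does not involve the number of saddles.

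\begin{lemma}\label{lem:order}
Moving one saddle to the first or last place of the order changes $P(X,o)$ by at most $2(n-1)$ elementary moves.
\end{lemma}

\begin{proof}
We move the saddle $e$ past the other saddles one at a time. Consider its exchange with $f$, and let $S$ be the set of saddles that precede both. The exchange replaces $\partial U(S\cup\{e\})$ by $\partial U(S\cup\{f\})$, and affects only the layer between $U(S)$ and $U(S\cup\{e,f\})$.

If $e$ and $f$ lie in different components of this layer, the set of isotopy classes of curves does not change. Otherwise they lie in one component $Z$ of Euler characteristic $-2$, a sphere with four holes. If one of the four disks complementary to $Z$ contains no puncture, its union with $Z$ is a pair of pants. Then again the pants decomposition does not change.

In the remaining case we call the exchange \emph{effective}. It replaces one essential curve in $Z$ by another. Both are boundary components of $U(S)$ with one band attached, along the unstable manifold of $e$ or of $f$. Take the copy of $U(S)$ used for $f$ slightly larger than the one used for $e$. The two boundaries then cross only where the two sides of the band of $e$ meet the boundary of the larger copy, which is at four points. Curves in a four-holed sphere that meet in at most four points are at most two elementary moves apart. Indeed, the slopes $1/0$ and $p/2$, with $p$ odd, have the common Farey neighbor $(p-1)/2$.

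It remains to count the effective exchanges. Let $\Pi_f$ be the pair of pants containing $f$ in the layer between $U(S)$ and $U(S\cup\{f\})$. If the exchange is effective, all three disks complementary to $\Pi_f$ contain punctures, because $\Pi_f\subset Z$. Now $S$ is the set of saddles other than $e$ that precede $f$. So all the $\Pi_f$ belong to a single order, the one with $e$ last, and they can be taken disjoint. A sphere with $n+1$ punctures contains at most $n-1$ disjoint pairs of pants of this kind.
\end{proof}

\subsection{The Effect of a Bifurcation}

All types of bifurcation can be handled together, by placing the degenerate set at one extreme of the order.

\begin{lemma}\label{lem:bif}
Let $X$ and $X'$ be adjacent marked portraits. For every order $o$ of $X$ there is an order $o'$ of $X'$ with
\[
d\bigl(P(X,o),P(X',o')\bigr)\le2(n-1).
\]
\end{lemma}

\begin{proof}
Let $X_0$ be the field at the bifurcation, and let $K$ be its degenerate set. This is the nonhyperbolic equilibrium or cycle, the invariant circle through a saddle-node, or the homoclinic loop with its saddle. For a heteroclinic connection we let $K$ be the saddle at which the connection arrives.

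We claim that either no orbit runs from $K$ to a saddle outside $K$, or no orbit runs from such a saddle to $K$.
\begin{itemize}
\item A Hopf point, or an invariant circle through a saddle-node, is an attractor or a repeller.
\item Any other saddle-node has a single outgoing orbit or a single incoming one. This orbit is not a separatrix of a saddle.
\item The only orbit leaving a stable homoclinic loop is the free unstable separatrix, and it does not end at a saddle. Unstable loops are symmetric.
\item For a heteroclinic connection, neither orbit leaving $K$ ends at a saddle.
\item For a semistable cycle, the claim fails only if separatrices wind around it from both sides. Its disappearance then produces infinitely many saddle connections [Malta \& Palis, 1981; Goncharuk et al., 2019], so the family is not simple.
\end{itemize}
We assume the first alternative. The second is treated in the same way, with $K$ placed after the saddles instead of before them.

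List the hyperbolic attractors of $X_0$, then $K$, then the remaining saddles in the order $o$, and finally the hyperbolic repellers. Every other orbit runs from a later set in this list to an earlier one. Hence there are nested trapping regions $V_0\subset V_1\subset\cdots$ for $X_0$ [Conley, 1978] with the following contents. The region $V_0$ contains only the hyperbolic attractors, $V_1$ adds $K$, and each later region adds one saddle.

The boundaries of the $V_i$ cut the sphere into pieces of total index at least $-1$. So each piece has at most three boundary curves. Each puncture lies alone in a piece that is a disk. The essential boundary curves thus form a pants decomposition $Q$.

The $V_i$ remain trapping regions for nearby fields, which represent $X$ and $X'$. For these fields the layer between $V_0$ and $V_1$ contains at most one saddle. Order the saddles of $X$ and of $X'$ by putting that saddle first, when it exists, and the others as in $o$. Each $V_i$ then contains an initial segment $S$ of the order. It becomes $U(S)$ if we add small neighborhoods of the attractors outside it and remove small neighborhoods of the repellers inside it. So every component of $\partial V_i$ is a component of $\partial U(S)$, up to isotopy.

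With these orders, the pants decompositions of $X$ and $X'$ both contain $Q$, and hence both equal $Q$. The new order of $X$ differs from $o$ by moving at most one saddle, and Lemma~\ref{lem:order} completes the proof.
\end{proof}

\subsection{Obtaining Bifurcations from Elementary Moves}\label{ssec:gates}

For the converse estimate we use cycles, along which twisting is free. A \emph{gate} is a pair of nested counterclockwise cycles with no limit set between them, the outer one stable and the inner one unstable.

Consider a region whose map is a tree and whose only repelling end is the outer one. Removing an edge $\ell$ leaves two subtrees. Let $\gamma$ be a curve that surrounds one of them and crosses the tree once, on $\ell$. By Lemma~\ref{lem:moves}, four bifurcations install a gate along $\gamma$:
\begin{enumerate}
\item Subdivide $\ell$ at $\gamma$ with a new sink $v$. Call the inner of the two resulting edges $t$.
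\item Insert a loop $s$ at $v$ that runs along $\gamma$, with a new source $u$ in the face inside it.
\item Collapse $s$ with $v$. This creates a stable cycle along $\gamma$.
\item The edge $t$ has the face of $u$ on both sides. Collapse it with $u$. This creates an unstable cycle that separates the stable one from the subtree.
\end{enumerate}
The outer part of $\ell$ now ends on the stable cycle, and the subtree is the map of the region inside the gate.

Given a pants decomposition $P$, let $X_P$ be the marked portrait with a gate on each curve of $P$. In each pair of pants it has a single edge, joining the two inner ends. By Section~\ref{ssec:maps}, $X_P$ depends only on $P$.

Suppose that $P$ and $P'$ differ by an elementary move that replaces $\gamma$ with $\gamma'$. These curves lie in a four-holed sphere with three inner holes. We can name the holes $x,y,z$ and draw an embedded path $x$--$y$--$z$ so that $\gamma$ surrounds its first edge and $\gamma'$ its second. Take the portrait that has this path as a map and agrees with $X_P$ elsewhere. Installing a gate on $\gamma$ gives $X_P$, and installing one on $\gamma'$ gives $X_{P'}$. Therefore, for all $P$ and $P'$,
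\begin{equation}\label{eq:eight}
b(X_P,X_{P'})\le8\,d(P,P').
\end{equation}

Next let $X$ be any marked portrait with at most $N$ limit sets, and let $P=P(X,o)$. Replace each cycle by a node and an edge, reversing the collapses of Lemma~\ref{lem:moves}. Delete edges until no source other than $\infty$ remains, and then contract edges until no unmarked sink remains. After at most $2N$ bifurcations we reach a portrait $T$ whose map is a tree on the marked sinks.

By Lemma~\ref{lem:bif}, $T$ has an order for which $Q=P(T,o_T)$ satisfies $d(P,Q)\le4(n-1)N$. The curves of $Q$ surround nested subtrees. Installing gates on them from the outside inward turns $T$ into $X_Q$ in $4(n-2)$ bifurcations. With \eqref{eq:eight}, this gives
\[
b(X,X_P)\le2N+4(n-2)+32(n-1)N\le32nN .
\]

In the other direction, we apply Lemma~\ref{lem:bif} along a shortest sequence from $X$ to $Y$. The order that this produces on $Y$ can be changed to any other by moving at most $N$ saddles to the first place, and Lemma~\ref{lem:order} bounds the effect of each. We have thus obtained both halves of our main estimate.

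\begin{theorem}\label{th:pants}
Let $X$ and $Y$ be marked portraits with $n\ge3$ marked sinks and at most $N$ limit sets each. For any orders of their saddles, put $\Delta=d\bigl(P(X,o),P(Y,o')\bigr)$. Then
\[
\frac{\Delta}{2(n-1)}-N\;\le\;b(X,Y)\;\le\;8\Delta+64nN .
\]
No restriction is placed on the number of limit sets of the intermediate portraits.
\end{theorem}

The pants graph is quasi-isometric to Teichm\"uller space with the Weil--Petersson metric [Brock, 2003a]. For fixed $n$ and $N$, the least number of bifurcations is therefore a Weil--Petersson distance, up to multiplicative and additive constants.

\subsection{Braids and Hyperbolic Volume}

Along a closed path in parameter space, the tracked sinks trace a braid $\beta$. Once we change coordinates to hold them fixed, the path joins a marked portrait $X$ to its image $\beta X$. We call a sequence from $X$ to $\beta X$ a \emph{closed sequence with braid} $\beta$, and we set
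\[
b(\beta)=\min_X\,b(X,\beta X).
\]
If $\beta$ is pseudo-Anosov, its mapping torus on the punctured sphere is a hyperbolic 3-manifold. This manifold is the complement of the closed braid and its axis, and we write $\Vol(\beta)$ for its volume. Let $v_3\approx1.015$ and $v_8\approx3.664$ be the volumes of the regular ideal tetrahedron and octahedron.

We need two facts. Agol [2003, Section 2] proved that $\Vol(\beta)\le2v_8\,d(P,\beta P)$ for every $P$. In the opposite direction, there is a constant $K_n$ depending only on $n$ such that
\begin{equation}\label{eq:brock}
\min_P\,d(P,\beta P)\le K_n\Vol(\beta).
\end{equation}
Brock [2003b] proved the corresponding statement for closed surfaces, and we deduce \eqref{eq:brock} from it in Appendix~\ref{app:cover}.

Take a closed sequence of length $L$, starting at a portrait with $N$ limit sets, and repeat it $k$ times. By Agol's bound and Theorem~\ref{th:pants},
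\[
k\Vol(\beta)=\Vol(\beta^k)\le2v_8\cdot2(n-1)(kL+N).
\]
Letting $k\to\infty$ bounds $L$ from below. Since $X_{\beta P}=\beta X_P$, Eqs.~\eqref{eq:eight} and \eqref{eq:brock} bound $b(\beta)$ from above.

\begin{theorem}\label{th:volume}
For every pseudo-Anosov braid $\beta$ on $n\ge3$ strands,
\[
\frac{\Vol(\beta)}{4(n-1)v_8}\;\le\;b(\beta)\;\le\;8K_n\Vol(\beta).
\]
\end{theorem}

If the diagram stays constant, the factor $n-1$ can be removed and the best constant can be found.

\begin{theorem}\label{th:sharp}
If a closed sequence with pseudo-Anosov braid $\beta$ consists of $h$ heteroclinic bifurcations, then
\[
h\ge\frac{\Vol(\beta)}{2v_3}.
\]
Equality is attained for $\beta=(\sigma_1\sigma_2^{-1})^k$ on three strands, for every $k\ge1$.
\end{theorem}

\begin{proof}
The cycles persist along the sequence, so $\beta$ permutes their isotopy classes. As $\beta$ is pseudo-Anosov, no cycle is essential. Hence there is a unique region whose boundary cycles each cut off at most one puncture. Shrink these cycles, with the disks that they cut off, to points. The punctures become distinct ends of this region. The sequence gives a homeomorphism $\varphi$ that permutes the ends, and that represents $\beta$ once the other ends are forgotten.

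Triangulate the region by cutting each quadrilateral of Section~\ref{ssec:moves} along the unstable manifold of its saddle. A slide takes place in a hexagon $a_1r_1a_2r_2a_3r_3$, where the $a_i$ are attracting and the $r_i$ repelling. Up to symmetry, it replaces the diagonals $a_1a_2$, $a_1r_2$, $a_1a_3$ by $a_1a_2$, $a_2a_3$, $a_2r_3$. This is achieved by two flips of the triangulation: first $a_1r_2\to a_2a_3$, and then $a_1a_3\to a_2r_3$.

The triangulation is therefore joined to its image under $\varphi^k$ by at most $2kh$ flips. By doing and undoing $c$ further flips, with $c$ independent of $k$, we ensure that every edge is flipped at least once. Stacking one tetrahedron for each flip gives an ideal triangulation of the mapping torus of $\varphi^k$, with all the ends removed.

The simplicial volume of a 3-manifold with toral boundary is at most the number of tetrahedra in any ideal triangulation [Frigerio \& Moraschini, 2021]. It does not increase under Dehn filling, and it equals the volume divided by $v_3$ for hyperbolic manifolds [Thurston, 1980, Chapter 6]. Filling in the ends that are not punctures yields $k\Vol(\beta)\le v_3(2kh+2c)$. Letting $k\to\infty$ proves the inequality. The case of equality is verified in Section~\ref{sec:examples}.
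\end{proof}

\section{Examples}\label{sec:examples}

Consider first the diagram with $n$ sinks, $n-1$ saddles and nothing else. Here $\mu_R=1$, and Theorem~\ref{th:diagram} gives $h(D)=\Theta(n)$. If we replace the sinks by $n$ pairwise different attracting subdiagrams, then $\mu_R=n!$, and the outer region alone may require on the order of $n\log n$ bifurcations. This agrees with the bound $O(N)$, because making the subdiagrams different takes on the order of $n\log n$ limit sets.

Next let $T$ be the portrait with three marked sinks on a line and one saddle between each consecutive pair. Let $\sigma_1$ and $\sigma_2$ be the half twists along its two edges. Each $\sigma_i^{\pm1}$ fixes one edge and slides the other along it, so $\sigma_i^{\pm1}T$ is adjacent to $T$. All the portraits $\beta T$ have the same diagram. The count of Roulet and Mindlin thus assigns no cost to any of the changes below.

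Take $\beta=\sigma_1^k$. The two edges of a tree on three sinks have slopes that span an edge of the Farey tessellation, and a slide moves this edge to another side of an adjacent triangle. The portraits $T$ and $\sigma_1^kT$ are separated by $|k|$ triangles. So exactly $|k|$ bifurcations are needed if all are heteroclinic. However, installing a gate around the first two sinks turns both portraits into the same $X_P$, and therefore
\[
b(T,\sigma_1^kT)\le8\qquad\text{for all }k.
\]
A temporary pair of cycles can thus replace arbitrarily many heteroclinic bifurcations.

Now take $\beta=(\sigma_1\sigma_2^{-1})^k$, which is realized by $2k$ slides starting from $T$. On the torus that doubly covers the sphere, branched over the four punctures, $\sigma_1\sigma_2^{-1}$ lifts to the linear map $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. With the four branch points removed, the mapping torus of this map is a fourfold cover of the figure-eight knot complement, whose volume is $2v_3$. Hence $\Vol(\sigma_1\sigma_2^{-1})=4v_3$ and $\Vol(\beta)=4kv_3$. Equality therefore holds in Theorem~\ref{th:sharp}: no system with constant diagram, however many limit sets it has, traces this braid with fewer than $2k$ bifurcations. Here changes of diagram save at most a constant factor, since Theorem~\ref{th:volume} gives
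\[
k/8<b(\beta)\le2k .
\]

\section{Conclusions}\label{sec:conclusions}

We have made the correspondence between diagrams and phase portraits quantitative. Portraits with the same diagram are joined by a number of heteroclinic bifurcations that is at most linear in the number of limit sets. The order of the worst case can be read from the diagram.

When sinks are tracked, their motion forces bifurcations that the diagram does not show. The least number is measured by the pants graph, and for closed paths by the hyperbolic volume of the braid. Twisting a group of sinks as a block has a bounded cost, while pseudo-Anosov motion has a cost proportional to its volume. The lower bound in Theorem~\ref{th:volume} uses only the observed motion of the sinks. It requires no knowledge of the equations or of the unstable limit sets.

The constant in Theorem~\ref{th:sharp} is optimal. We do not claim this for the other constants. In particular, we do not know whether the factor $n-1$ in Theorems~\ref{th:pants} and~\ref{th:volume} can be reduced, and we have not computed $K_n$.

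\appendix

\section{Sorting the Ends of a Region}\label{app:sort}

We prove \eqref{eq:region}, dropping the subscript $R$. A region that is not rigid has $m\ge1$, and hence at least three ends. After a time reversal if necessary, we may assume that its map has at least two vertices.

A \emph{flower} is a map with a hub vertex $v$ and a hub face $F$, in which every edge is either a pendant edge at $v$ or a loop at $v$ around an otherwise empty face, and every edge borders $F$. We call these edges \emph{petals}. Each carries the color of its leaf or of its face. A flower is determined by the colors of the hubs and the cyclic word of its petals.

\paragraph{Reduction to a flower.}
Choose any vertex $v$ and any face $F$. If a neighbor $u\ne v$ of $v$ has degree at least two, slide the tip of another edge from $u$ to $v$. This raises the degree of $v$. After at most $2m$ slides, all edges are therefore loops or pendant edges at $v$.

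Suppose that some loop borders $F$ and has further edges on its other side. Move one tip of that loop past the neighboring edge on that side. This takes one slide if the neighbor is a loop, and two if it is pendant. One more edge now borders $F$. After at most $2m$ further slides we have a flower.

\paragraph{Sorting the petals.}
Choose a pendant petal as a \emph{carrier}. A neighboring petal can be slid along the carrier so that it hangs from the leaf, or slid back, in at most two slides. The carrier, with everything that hangs from its leaf, can step past a neighboring petal in at most two slides.

Given a segment of the word and a division of the colors into two classes, let the carrier cross the segment. It steps past the petals of the first class, loads those of the second, and unloads them at the end. This splits the segment into the two classes, at a bounded cost per petal. Returning the carrier to the start of the segment also has a bounded cost per petal.

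Let $k_i$ now be the multiplicities of the colors of all $m+2$ ends. By Kraft's inequality, the colors have a binary prefix code with lengths $\ell_i=\lceil\log_2((m+2)/k_i)\rceil$. Splitting recursively according to this code groups the petals by color in a fixed order. The cost is $O(m+\sum_ik_i\ell_i)$. Since $M^M\le e^MM!$ and $k!\le k^k$,
\[
\sum_ik_i\ell_i\le m+2+\log_2\frac{(m+2)^{m+2}}{\prod_ik_i^{k_i}}=O(m)+\log_2\mu .
\]
If we choose hubs and carriers of the same colors in two maps, both arrive at the same flower. This proves the upper bound in \eqref{eq:region}.

\paragraph{Lower bound.}
Count the vertices and faces of degree one. A flower has at least $m$ of them. Another map with the same ends consists of a path through all the vertices, with one edge replaced by as many parallel edges as there are faces. It has at most two. A slide changes the degrees of at most two vertices and two faces, so $\delta\ge(m-2)/4$. Also $\delta\ge1$, as the region is not rigid. Together these give $m\le12\delta$.

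For the term $\log_2\mu$ we use the encoding of Sleator et al.\ [1992]. A sequence of at most $\delta$ slides from a fixed map involves at most $m+2\delta$ quadrilaterals, counting each one that is ever created. Give each quadrilateral one of nine labels. The label says either that it survives to the end, or which of its four sides is erased and which of the two new diagonals is drawn.

Call a side \emph{ready} if the labels of both adjacent quadrilaterals point to it. The slide at a ready side commutes with all the slides that precede it, since these involve other quadrilaterals. If any slide remains, some side is ready. We may therefore reorder the sequence so that the next slide is always at the first ready side, according to a fixed rule. The list of labels, in order of creation, then determines the final map. So the region has at most $9^{m+2\delta}$ colored maps.

On the other hand, flowers with hubs of fixed colors give at least $\mu/(m+1)$ different linear words of petals. Each colored map accounts for at most $2m$ words, one for each starting corner. Hence
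\[
\frac{\mu}{2m(m+1)}\le9^{m+2\delta}.
\]
Thus $\log_2\mu=O(m+\delta)=O(\delta)$, which completes the proof of \eqref{eq:region}.

\section{Passing to a Closed Surface}\label{app:cover}

We prove \eqref{eq:brock}. All constants here depend only on $n$. Brock [2003b, Theorem 1.1] showed that, for a pseudo-Anosov map of a fixed closed surface of genus at least two, the Weil--Petersson translation distance and the volume of the mapping torus agree up to a constant factor.

Take the cover of the punctured sphere defined by homology modulo 3, and fill in its punctures. This gives a closed surface $\Sigma$ with deck group $G$ of order $3^n$, branched with order 3 over every puncture. Its Euler characteristic is $3^{n-1}(4-2n)<0$. The braid lifts to a pseudo-Anosov map $\tilde\beta$ of $\Sigma$ that normalizes $G$. The mapping torus of $\tilde\beta$ is a Dehn filling of a $3^n$-fold cover of that of $\beta$, so its volume is at most $3^n\Vol(\beta)$. By Brock's theorem, the translation distance of $\tilde\beta$ is $O(\Vol(\beta))$.

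The Weil--Petersson metric is geodesically convex and its completion is CAT(0) [Wolpert, 2003]. The fixed set $\mathcal F$ of $G$ in Teichm\"uller space is thus convex, and it is invariant under $\tilde\beta$. The nearest-point projection to its closure commutes with $\tilde\beta$ and does not increase distances. Hence some $x\in\mathcal F$ is joined to $\tilde\beta x$ by a path in $\mathcal F$ of length $O(\Vol(\beta))$.

The points of $\mathcal F$ are hyperbolic metrics on the sphere with cone angle $2\pi/3$ at the punctures. Each has a pants decomposition of bounded length [Dryden \& Parlier, 2007]. The Weil--Petersson gradient of a geodesic length is bounded in terms of that length [Wolpert, 2008]. So these curves keep bounded length along any segment of a fixed small size.

Two pants decompositions of bounded length in the same metric have a bounded intersection number, by the collar lemma on $\Sigma$. There are finitely many such pairs up to homeomorphism, so the two are a bounded distance apart in the pants graph. Dividing the path into small segments gives $d(P,\beta P)=O(\Vol(\beta)+1)$, where $P$ is short at $x$. Volumes of hyperbolic 3-manifolds are bounded away from zero, and \eqref{eq:brock} follows.

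\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Agol, I. [2003] ``Small 3-manifolds of large genus,'' \emph{Geom. Dedicata} \textbf{102}, 53--64.
\item Alpert, H. [2016] ``Using simplicial volume to count maximally broken Morse trajectories,'' \emph{Geom. Topol.} \textbf{20}, 2997--3018.
\item Andronov, A. A., Leontovich, E. A., Gordon, I. I. \& Maier, A. G. [1973] \emph{Qualitative Theory of Second-Order Dynamic Systems} (Wiley).
\item Bilun, S., Hladysh, B., Prishlyak, A. \& Sinitsyn, V. [2023] ``Gradient vector fields of codimension one on the 2-sphere with at most ten singular points,'' arXiv:2303.10929.
\item Brock, J. F. [2003a] ``The Weil--Petersson metric and volumes of 3-dimensional hyperbolic convex cores,'' \emph{J. Amer. Math. Soc.} \textbf{16}, 495--535.
\item Brock, J. F. [2003b] ``Weil--Petersson translation distance and volumes of mapping tori,'' \emph{Comm. Anal. Geom.} \textbf{11}, 987--999.
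\item Caraceni, A. \& Stauffer, A. [2020] ``Polynomial mixing time of edge flips on quadrangulations,'' \emph{Probab. Theory Relat. Fields} \textbf{176}, 35--76.
\item Conley, C. [1978] \emph{Isolated Invariant Sets and the Morse Index} (Amer. Math. Soc.).
\item Costantino, F. \& Thurston, D. [2008] ``3-manifolds efficiently bound 4-manifolds,'' \emph{J. Topol.} \textbf{1}, 703--745.
\item Dryden, E. B. \& Parlier, H. [2007] ``Collars and partitions of hyperbolic cone-surfaces,'' \emph{Geom. Dedicata} \textbf{127}, 139--149.
\item Frigerio, R. \& Moraschini, M. [2021] ``Ideal simplicial volume of manifolds with boundary,'' \emph{Int. Math. Res. Not.} \textbf{2021}, 5214--5260.
\item Goncharuk, N., Ilyashenko, Yu. \& Solodovnikov, N. [2019] ``Global bifurcations in generic one-parameter families with a parabolic cycle on $S^2$,'' \emph{Mosc. Math. J.} \textbf{19}, 709--737.
\item Gromov, M. [2009] ``Singularities, expanders and topology of maps. Part 1,'' \emph{Geom. Funct. Anal.} \textbf{19}, 743--841.
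\item Hatcher, A., Lochak, P. \& Schneps, L. [2000] ``On the Teichm\"uller tower of mapping class groups,'' \emph{J. Reine Angew. Math.} \textbf{521}, 1--24.
\item Hatcher, A. \& Thurston, W. [1980] ``A presentation for the mapping class group of a closed orientable surface,'' \emph{Topology} \textbf{19}, 221--237.
\item Kudryavtseva, E. A. [1999] ``Realization of smooth functions on surfaces as height functions,'' \emph{Sb. Math.} \textbf{190}, 349--405.
\item Malta, I. P. \& Palis, J. [1981] ``Families of vector fields with finite modulus of stability,'' \emph{Lecture Notes in Math.} \textbf{898}, 212--229.
\item Nakamoto, A. \& Suzuki, Y. [2010] ``Diagonal slides and diagonal rotations in quadrangulations on the sphere,'' \emph{Yokohama Math. J.} \textbf{55}, 105--112.
\item Newhouse, S. \& Peixoto, M. M. [1976] ``There is a simple arc joining any two Morse--Smale flows,'' \emph{Ast\'erisque} \textbf{31}, 15--41.
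\item Oshemkov, A. A. \& Sharko, V. V. [1998] ``Classification of Morse--Smale flows on two-dimensional manifolds,'' \emph{Sb. Math.} \textbf{189}, 1205--1250.
\item Peixoto, M. M. [1973] ``On the classification of flows on 2-manifolds,'' in \emph{Dynamical Systems} (Academic Press), 389--419.
\item Rand, D. A., Raju, A., S\'aez, M., Corson, F. \& Siggia, E. D. [2021] ``Geometry of gene regulatory dynamics,'' \emph{Proc. Natl. Acad. Sci. USA} \textbf{118}, e2109729118.
\item Roulet, J. \& Mindlin, G. B. [2017] ``A diagrammatic representation of phase portraits and bifurcation diagrams of two-dimensional dynamical systems,'' \emph{Int. J. Bifurcation and Chaos} \textbf{27}; arXiv:1806.10640.
\item Sleator, D. D., Tarjan, R. E. \& Thurston, W. P. [1988] ``Rotation distance, triangulations, and hyperbolic geometry,'' \emph{J. Amer. Math. Soc.} \textbf{1}, 647--681.
\item Sleator, D. D., Tarjan, R. E. \& Thurston, W. P. [1992] ``Short encodings of evolving structures,'' \emph{SIAM J. Discrete Math.} \textbf{5}, 428--450.
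\item Sotomayor, J. [1974] ``Generic one-parameter families of vector fields on two-dimensional manifolds,'' \emph{Publ. Math. IH\'ES} \textbf{43}, 5--46.
\item Thurston, W. P. [1980] \emph{The Geometry and Topology of Three-Manifolds}, lecture notes (Princeton University).
\item Wolpert, S. A. [2003] ``Geometry of the Weil--Petersson completion of Teichm\"uller space,'' \emph{Surv. Differ. Geom.} \textbf{8}, 357--393.
\item Wolpert, S. A. [2008] ``Behavior of geodesic-length functions on Teichm\"uller space,'' \emph{J. Differential Geom.} \textbf{79}, 277--334.
\end{list}

\end{document}
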